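# Multiple large solutions of indefinite elliptic equations: general domains and a sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Dambrosio and Papini proved that $\Delta u+(a^+-\mu a^-)g(u)=0$ has $2^m$ positive boundary blow-up solutions in a ball when $a$ is radial with $m$ positive humps and $\mu$ is large. We prove this without symmetry, in every bounded regular domain, for continuous weights and the whole subcritical range. In the radial case we replace their hypotheses on $g$ at infinity by the Keller–Osserman condition alone, which is also necessary. For powers we obtain an explicit threshold for $\mu$ that is independent of $m$. This yields weights with a continuum of blow-up solutions.

## 1. Introduction

We study positive solutions of
$$\Delta u+a_\mu(x)g(u)=0\ \text{ in }\Omega,\qquad u(x)\to\infty\ \text{ as }x\to\partial\Omega,\tag{1}$$
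where $a_\mu=a^+-\mu a^-$ and $\mu>0$. Throughout the paper:

- $\Omega\subset\mathbb R^N$ is a bounded domain, regular for the Dirichlet problem (for example, Lipschitz);
- $a$ is bounded and continuous in $\Omega$;
- $g$ is continuous on $[0,\infty)$, positive on $(0,\infty)$, and $g(s)=o(s)$ as $s\to0$.

Solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. They are classical if they are radial, or if $a$ and $g$ are locally Hölder continuous.

Put $G(s)=\int_0^sg$, and $p_S=\frac{N+2}{N-2}$, with $p_S=\infty$ for $N\le2$. We use the Keller–Osserman condition
$$\int_1^\infty G(s)^{-1/2}\,ds<\infty\tag{KO}$$
and the stronger, subcritical Ambrosetti–Rabinowitz condition
$$\theta G(s)\le sg(s)\le Cs^{p+1}\ \text{ for large }s,\quad\text{with }\theta>2,\ 1<p<p_S.\tag{AR}$$

Let $Z=\{x\in\Omega:a(x)\ge0\}$. A connected component of $Z$ is *active* if it meets $\{a>0\}$. The *radial setting* means that $\Omega$ is the unit ball and $a$ is radial. Components are then counted in the variable $|x|$.

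### Known results

Boscaggin, Dambrosio and Papini [3, Theorems 1.1 and 3.1] obtained $2^m$ radial solutions of (1) for large $\mu$. They work in the radial setting, with $a<0$ on $\partial\Omega$ and $m$ active components, none containing the origin. They assume that $g$ is locally Lipschitz, that (KO) holds, and that as $s\to\infty$
$$\frac{g(s)}s\to\infty,\qquad \ell(s):=\int_s^\infty\frac{dt}{\sqrt{2(G(t)-G(s))}}\to0.\tag{2}$$

In general smooth domains, García-Melián [8] obtained two solutions for $g(s)=s^p$, $1<p<p_S$, under additional technical assumptions. To my knowledge, these are the best multiplicity results for (1).

For the homogeneous Dirichlet problem, $2^m-1$ positive solutions are known, both in one dimension [6] and in higher dimensions [2, 10]. Solutions with infinitely many bumps on the real line are constructed in [1]. These results do not treat blow-up boundary data.

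### New results

**Theorem 1.** *Assume that $Z$ is compact, and let $m\ge1$.*

**(a)** *If (AR) holds and $Z$ has at least $m$ active components, then (1) has at least $2^m$ positive solutions for all large $\mu$.*

**(b)** *In the radial setting, suppose that $Z$ has exactly $m$ active components, none containing the origin. Then the following are equivalent:*

1. *(KO) holds;*
2. *(1) has a positive solution for some $\mu>0$;*
3. *(1) has at least $2^m$ positive radial solutions for all large $\mu$.*

Part (a) raises the count in general domains from $2$ to $2^m$. It needs no regularity of the nodal set of $a$ and no rate of vanishing there. The weight may also tend to zero at $\partial\Omega$ at any rate.

Part (b) contains [3, Theorems 1.1 and 3.1] and removes both conditions in (2). For instance, it applies to $g(s)=s^2(1+\cos s+e^{-s})$, for which $\liminf_{s\to\infty}g(s)=0$.

Existence follows from a more precise theorem, whose threshold is local. For smooth bounded open sets $\omega\Subset\omega'$, not necessarily connected, call $\Gamma=\omega'\setminus\overline\omega$ the *collar*. Its *potential* is the continuous function $h$ that equals $-1$ on $\overline\omega$, equals $1$ outside $\omega'$, and is harmonic in $\Gamma$. It is Lipschitz.

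A *system of wells* is a family of such pairs $\omega_i\Subset\omega_i'\Subset\Omega$, indexed by a nonempty set $I\subset\{1,2,\dots\}$, such that:

- the sets $\overline{\omega_i'}$ are pairwise disjoint and locally finite in $\Omega$;
- $a<0$ on each closed collar $\overline{\Gamma_i}$;
- each $\omega_i$ meets $\{a>0\}$, and $\{a>0\}\subset\bigcup_i\omega_i$;
- $Z\setminus\bigcup_i\omega_i$ is compact.

Let $h_i$ be the potential of $\Gamma_i$, and let $\mathcal G_i$ be the Dirichlet Green operator of $-\Delta$ in $\omega_i'$. Set
$$\alpha_i=\|\mathcal G_ia^+\|_\infty,\qquad \beta_i=\sup_{\Gamma_i}\frac{|\nabla h_i|^2}{a^-}.$$
The $i$-th well is *screened* if there are $0<s_i<r_i$ with
$$s_i+\alpha_i\max_{[0,r_i]}g<r_i,\qquad \mu\ge\beta_i\,\ell(s_i)^2.\tag{3}$$
Under (KO), each well is screened for large $\mu$, because $g(s)=o(s)$ at zero. The *pattern* of a function $u$ is the set $\{i:\sup_{\omega_i}u>r_i\}$.

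**Theorem 2.** *Let a system of wells satisfy (3). Then every subset of $I$ is the pattern of a positive solution of (1), in each of the following cases.*

- **(A)** *(AR) holds, $I$ is finite, and $\mu\ge\mu_1$. Here $\mu_1$ depends only on $a$, $g$, the wells and the numbers $s_i,r_i$.*
- **(P)** *$g(s)=s^p$ with $1<p<p_S$. Either $I$ is finite, or $a\in C^1(\Omega)$ and $\nabla a\ne0$ on $\Omega\cap\partial\{a>0\}$.*
- **(R)** *The setting is radial and (KO) holds. The sets $\omega_i,\omega_i'$ are annuli centred at $0$, with $0\notin\overline{\omega_i'}$, and each $\omega_i$ contains exactly one active component.*

*Whenever the setting and the wells are radial, the solutions can be taken radial.*

**Corollary 3.** *Let $g(s)=s^p$ with $p>1$. In cases (P) and (R), problem (1) has at least $2^{|I|}$ positive solutions as soon as*
$$\mu>\frac{p^p\,\ell(1)^2}{(p-1)^{p-1}}\ \sup_{i\in I}\alpha_i\beta_i.\tag{4}$$
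*In particular, for all large $\mu$ there are $2^{\aleph_0}$ positive solutions in the following two examples.*

1. *$\Omega$ is the unit ball, $p>1$ is arbitrary, and $a(x)=\sin\frac{\pi}{1-|x|}$.*
2. *$p<p_S$, and $\overline B(x_i,2\rho_i)\subset\Omega$ is an infinite, disjoint, locally finite family of balls. The weight is $a=\cos(\pi|x-x_i|/\rho_i)$ in $B(x_i,\rho_i)$ and $a=-1$ elsewhere.*

Theorem 3.2 of [3] allows a hump at the origin, provided a certain Dirichlet problem is solvable. We cover such a hump under (AR), but do not recover that conditional statement for all $g$.

### Method

We place a blow-up barrier in each collar and use it as an obstacle in a variational problem. The barriers separate the wells from each other and from the boundary data. A descent map and Brouwer's theorem then produce each pattern.

The use of invariant sets of a descent follows an idea of Liu and Sun [11]. We combine it with an exit set in the spirit of Ważewski. This replaces a global Palais–Smale condition, which (AR) does not readily give when the weight changes sign.

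In Sections 2–6 we assume the hypotheses of Theorem 2, so (KO) holds. When radial solutions are sought, all sets and functions, including test functions, are taken radial. By averaging, this suffices to obtain weak solutions.

## 2. Barriers

The last assertion of the next lemma is due to Dumont, Dupaigne, Goubet and Rădulescu [5]. We include a short proof.

**Lemma 4.** *We have $G(s)/s^2\to\infty$ as $s\to\infty$, $\ell(s)<\infty$ for all $s>0$, and $\liminf_{s\to\infty}\ell(s)=0$.*

*Proof.* The first claim follows from $\frac s2G(s)^{-1/2}\le\int_{s/2}^sG^{-1/2}\to0$. The second follows from $g(s)>0$ and (KO).

For $\eta\ge Y>0$, considering $\eta\le4Y$ and $\eta>4Y$ separately gives
$$\frac1Y\int_Y^{\min(\eta,2Y)}\frac{dy}{\sqrt{\eta-y}}\le\frac4{\sqrt\eta}.$$
Hence, by Fubini's theorem,
$$\frac1Y\int_Y^{2Y}\ell(G^{-1}(y))\,dy\le4\int_{G^{-1}(Y)}^\infty G^{-1/2}\longrightarrow0\quad\text{as }Y\to\infty.\qquad\blacksquare$$

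For $s>0$, define the even function $w_s$ by
$$\int_s^{w_s(t)}\frac{dy}{\sqrt{2(G(y)-G(s))}}=|t|.$$
Then $w_s(0)=s$, $w_s''=g(w_s)$ on $(-\ell(s),\ell(s))$, and $w_s(\pm\ell(s))=\infty$.

Suppose that $\mu a^-\ge\ell(s)^2|\nabla h|^2$ and $a<0$ on a collar $\Gamma$ with potential $h$. The *barrier of height $s$* is $w_s(\ell(s)h)$. It is continuous with values in $[s,\infty]$, equals $s$ on $\{h=0\}$, and is infinite outside $\Gamma$. Since $h$ is harmonic, wherever the barrier is finite we have
$$\Delta\big[w_s(\ell(s)h)\big]=\ell(s)^2|\nabla h|^2g\big(w_s(\ell(s)h)\big)\le\mu a^-g\big(w_s(\ell(s)h)\big).$$
By (3), $\Gamma_i$ carries a barrier of height $s_i$. Put $D_i=\{h_i<0\}$, so that $\overline{\omega_i}\subset D_i\Subset\omega_i'$.

Next choose a smooth exhaustion $\Omega_1\Subset\Omega_1'\Subset\Omega_2\Subset\Omega_2'\Subset\cdots$ of $\Omega$ such that:

- $a<0$ on $\overline{\Omega_j'}\setminus\Omega_j$;
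- each $\overline{\omega_i'}$ either lies in $\Omega_j$ or misses $\overline{\Omega_j'}$.

To construct it, take any compact set containing $Z\setminus\bigcup\omega_i$ and add the finitely many $\overline{\omega_i'}$ that meet it. The resulting compact set has two nested smooth neighbourhoods whose closures avoid all the other $\overline{\omega_i'}$. Now iterate. We may assume that $\Omega_1$ contains at least one well, and all of them if $I$ is finite.

By Lemma 4, each collar $\Omega_j'\setminus\overline{\Omega_j}$ carries a barrier of some height $\hat s_j$. Let $W:\Omega\to(0,\infty]$ be the minimum of all the barriers constructed. The collars are disjoint and locally finite. Thus $W$ is continuous, and
$$-\Delta W\ge a_\mu g(W)\ \text{ in }\{W<\infty\},\qquad W=s_i\ \text{ on }\partial D_i,\qquad W=\infty\ \text{ on }\omega_i.\tag{5}$$

## 3. An obstacle problem

Fix $k$ and write
$$U=\Omega_k,\quad J=\{i:\omega_i\subset U\},\quad \omega=\bigcup_{i\in J}\omega_i,\quad D=\bigcup_{i\in J}D_i,\quad n=\max\big(k,\max_{i\in J}s_i\big).$$
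The set $J$ is finite. Write $\|u\|=\|\nabla u\|_{L^2(U)}$ and
$$\mathcal K=\{u\in n+H^1_0(U):0\le u\le W\}.$$
This set is closed and convex. It is nonempty because $W=\infty$ in the part of $U$ near $\partial U$.

We will use the following fact. If $z\in\mathcal K$ and $\sigma$ is Lipschitz with $\sigma\ge s_i$ on $\partial D_i$, then
$$(z-\sigma)^+\mathbf 1_{D_i}\in H_0^1(D_i).\tag{6}$$
Indeed, $(z-\sigma-\varepsilon)^+$ vanishes near $\partial D_i$ by (5), and we let $\varepsilon\to0$.

Define $f(x,s)=a_\mu(x)g(s^+)$ for $x\in D$, and $f(x,s)=a_\mu(x)g(\min(s^+,n))$ for $x\in U\setminus D$. Put
$$E(u)=\frac12\|u\|^2-\int_U\int_0^{u}f(x,s)\,ds\,dx,\qquad P_i(u)=\int_{\omega_i}a^+G(u^+),$$
and $P=\sum_{i\in J}P_i$, $E_0=E+P$. Then $E_0(u)\ge\frac12\|u\|^2$.

The map $u\mapsto f(\cdot,u)\in H^{-1}(U)$ takes weakly convergent sequences to strongly convergent ones. In cases (A) and (P) this follows from subcriticality. In case (R) it follows from the compact embedding of radial $H^1$ functions into $C(\overline D)$. The functionals $E$ and $E_0$ are $C^1$ and weakly lower semicontinuous, and each $P_i$ is weakly continuous. Weak continuity and semicontinuity are always meant sequentially.

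For $u\in\mathcal K$, let $Tu\in\mathcal K$ be the unique solution of the variational inequality
$$\int_U\nabla Tu\cdot\nabla(z-Tu)\ge\int_Uf(x,u)(z-Tu)\qquad\text{for all }z\in\mathcal K.\tag{7}$$
Since $\|Tu-Tv\|\le\|f(\cdot,u)-f(\cdot,v)\|_{H^{-1}}$, the map $T$ also takes weakly convergent sequences to strongly convergent ones. Taking $z=u$ in (7) gives
$$E'(u)(Tu-u)\le-\|Tu-u\|^2.\tag{8}$$

**Lemma 5.** *For $u\in\mathcal K$,*
$$Tu\le s_i+\mathcal G_i(a^+g(u))\ \text{ in }D_i,\qquad Tu\le n\ \text{ in }U\setminus D.\tag{9}$$
*If $Tu=u$, then $u$ is a bounded solution of $-\Delta u=a_\mu g(u)$ in $U$. Moreover, $\sup_{D_i}u$ is then bounded in terms of $\|u\|_{H^1(\omega_i)}$, independently of $k$.*

*Proof.* Let $v=\mathcal G_i(a^+g(u))\ge0$ and $y=\big((Tu-s_i)^+\mathbf 1_{D_i}-v\big)^+$. By (6), $y\in H_0^1(\omega_i')$ and $Tu-y\in\mathcal K$. So (7) gives
$$\int\nabla Tu\cdot\nabla y\le\int a^+g(u)y=\int\nabla v\cdot\nabla y.$$
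Thus $\|y\|^2\le0$, which proves the first inequality. The second follows in the same way with $y=(Tu-n)^+\mathbf 1_{U\setminus D}$, because $f\le0$ outside $D$.

Now let $Tu=u$. In case (R), the bound on $D_i$ is immediate from (9). In cases (A) and (P), (9) gives
$$u\le s_i+C\mathcal G_i\big((1+u^p)\mathbf 1_{\omega_i}\big)\quad\text{in }D_i.$$
The usual $L^q$ bootstrap, starting from $q=p+1>N(p-1)/2$, gives the bound. Hence $u$ is bounded in $U$, and $f(x,u)=a_\mu g(u)$.

It remains to show that the constraints produce no reaction term. We follow Struwe's argument [13, Theorem I.2.4]. We know that $E'(u)(z-u)\ge0$ for all $z\in\mathcal K$. Let $0\le\varphi\in C_c^\infty(U)$ and $0<\varepsilon<1$. Taking $z=u-\min(u,\varepsilon\varphi)$ gives
$$0\ge\int_{\{u>\varepsilon\varphi\}}\nabla u\cdot\nabla\varphi-\int a_\mu g(u)\min(u/\varepsilon,\varphi).$$
Letting $\varepsilon\to0$, we get $E'(u)\varphi\le0$.

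Next put $y=(u+\varepsilon\varphi-W)^+$, so that $0\le y\le\varepsilon\varphi$. Since $u$ is bounded, $y$ is supported in a fixed compact subset of $U\cap\{W<\infty\}$. Taking $z=u+\varepsilon\varphi-y\in\mathcal K$ and using (5), we obtain
$$\begin{aligned}\varepsilon E'(u)\varphi\ge E'(u)y&\ge\int\nabla(u-W)\cdot\nabla y-a_\mu\big(g(u)-g(W)\big)y\\&\ge-\varepsilon\int_{\{u<W<u+\varepsilon\varphi\}}|\nabla(u-W)||\nabla\varphi|+|a_\mu||g(u)-g(W)|\varphi.\end{aligned}$$
The last integral tends to $0$ with $\varepsilon$. Hence $E'(u)\varphi\ge0$. ∎

Define
$$\nu_i(u)=\|(u-r_i)^+\|_{L^q(\omega_i)},$$
with $q=p+1$ in cases (A) and (P), and $q=\infty$ in case (R). This functional is convex and weakly continuous.

**Lemma 6.** *There are $\delta_i\in(0,1]$ and $\kappa_i>0$, independent of $k$ and $\mu$, such that for $u\in\mathcal K$*
$$\nu_i(u)\le\delta_i\quad\Longrightarrow\quad\nu_i(Tu)\le\tfrac12\nu_i(u)\ \text{ and }\ P_i(u)\le\kappa_i.$$

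*Proof.* The bound on $P_i$ is clear. By (3), there is $b>\max_{[0,r_i]}g$ with $s_i+\alpha_ib<r_i$.

In case (R), choose $\delta_i$ so that $g\le b$ on $[0,r_i+\delta_i]$. Then (9) gives $\nu_i(Tu)=0$.

In the other cases, $g(s)\le b+C((s-r_i)^+)^p$ for all $s\ge0$. The operator $\mathcal G_i$ is bounded from $L^{(p+1)/p}$ to $L^{p+1}$. So (9) gives $\nu_i(Tu)\le C'\nu_i(u)^p$, and we take $\delta_i$ small. ∎

Let $u_*$ minimize $E_0$ on $\mathcal K$, and put $E_*=E_0(u_*)$. We measure energies relative to $E_*$, which absorbs the contribution of the large boundary data. For each $i$, fix a nonzero function $0\le\varphi_i\in C_c^\infty(\omega_i\cap\{a>0\})$. Set
$$L=\sum_{i\in J}\sup_{t\ge0}\Big(\frac{t^2}2\|\varphi_i\|^2-\int a^+G(t\varphi_i)\Big),\qquad\mathcal M=\{u\in\mathcal K:E(u)\le E_*+L\}.$$
By Lemma 4, $L$ is finite.

**Lemma 7.** *We have $u_*\le s_i$ in $D_i$, and $u_*+\sum_{i\in J}t_i\varphi_i\in\mathcal M$ whenever all $t_i\ge0$. Every $u\in\mathcal M$ satisfies*
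$$\int_\omega\frac12|\nabla u|^2+\mu a^-G(u)\le L'+P(u),\tag{10}$$
*where $L'$ is independent of $\mu$ and depends on $k$ only through $J$.*

*Proof.* If $(u_*-s_i)^+\mathbf 1_{D_i}$ were nonzero, subtracting it from $u_*$ would lower $E_0$. This proves the first claim.

Using the competitor $u_*-\min(u_*,\varepsilon\varphi_i)$ as in Lemma 5, and $a^-\varphi_i=0$, we get $\int\nabla u_*\cdot\nabla\varphi_i\le0$. Also $G(u_*+t_i\varphi_i)\ge G(t_i\varphi_i)$, and $W=\infty$ on $\omega$. This proves the second claim.

Finally, let $\sigma=s_i(1+h_i)$ in $D_i$. Put $\tilde u=\min(u,\sigma)$ in $D$ and $\tilde u=u$ elsewhere. By (6), $\tilde u\in\mathcal K$. Since $\tilde u\le u$, and $\tilde u=0$ in $\omega$,
$$E_*\le E_0(\tilde u)\le E_0(u)-\int_\omega\Big(\frac12|\nabla u|^2+\mu a^-G(u)\Big)+\frac12\int_D|\nabla\sigma|^2.$$
As $E_0(u)\le E_*+L+P(u)$, inequality (10) holds with $L'=L+\frac12\int_D|\nabla\sigma|^2$. ∎

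Each of the finitely many components of $\omega$ contains a closed ball on which $a<0$. Also $G(s)\ge s^2-C$. By Poincaré's inequality, (10) and a bound on $P(u)$ therefore bound $u$ in $H^1(\omega)$, uniformly for $\mu$ bounded away from zero.

## 4. An exit set

Call $u\in\mathcal K$ a *supersolution in $\omega_i$* if $E'(u)\psi\ge0$ for all $0\le\psi\in H_0^1(\omega_i)$.

**Lemma 8.** *There are a constant $\bar P$ and a weakly continuous, order-preserving functional $Q:\mathcal K\to[0,\infty)$ such that:*

1. *$Q(u)\le1$ implies $P(u)\le\bar P$;*
2. *if $\nu_i(u)\le\delta_i$ for all $i\in J$, then $Q(u)<1$;*
3. *if $u\in\mathcal M$ and $Q(u)=1$, then there is $i\in J$ such that $\nu_i(u)>\delta_i$ and $u$ is not a supersolution in $\omega_i$.*

*If $I$ is finite, $\bar P$ is independent of $k$. In case (A) the statement holds for $\mu\ge\mu_1$, with $\mu_1$ independent of $k$.*

*Proof.* In cases (A) and (P) we take $Q=P/\bar P$, with $\bar P>\kappa:=\sum_{i\in J}\kappa_i$. Only property 3 then needs proof.

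**Case (A).** Here $J=I$. Put $C_0=\sup_{s\ge0}(\theta G(s)-sg(s))\int_\omega a^+$, and choose $\bar P>\kappa$ with
$$(\theta-2)\bar P>2L'+\theta\kappa+C_0.$$
Suppose that property 3 fails for functions $u_j$ and parameters $\mu_j\to\infty$, with arbitrary indices $k_j$.

By (10), $u_j$ is bounded in $H^1(\omega)$ and $\int_\omega a^-G(u_j)\to0$. Pass to a subsequence along which $u_j\rightharpoonup u$ in $H^1(\omega)$ and the set $J_1=\{i:\nu_i(u_j)>\delta_i\}$ is constant. Then
$$P(u)=\bar P,\qquad\sum_{i\in J_1}P_i(u)\ge\bar P-\kappa.$$
Also $u=0$ almost everywhere in $\omega\cap\{a<0\}$. In particular $u$ vanishes near $\partial\omega$, so $u\mathbf 1_{\omega_i}\in H_0^1(\omega_i)$.

For $i\in J_1$, the function $u_j$ is a supersolution in $\omega_i$. Testing with $u\mathbf 1_{\omega_i}$ eliminates the term containing $\mu_j$:
$$\int_{\omega_i}\nabla u_j\cdot\nabla u\ge\int_{\omega_i}a^+g(u_j)u.$$
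Pass to the limit, sum over $J_1$, and use (10). This gives
$$2L'+2\bar P\ge\int_\omega|\nabla u|^2\ge\theta(\bar P-\kappa)-C_0,$$
contradicting the choice of $\bar P$.

**Case (P).** Put $\theta=p+1$ and $E_i(u)=\int_{\omega_i}\frac12|\nabla u|^2-a_\mu G(u)$. Then (10) says that $\sum_{i\in J}E_i(u)\le L'$.

Choose $\xi\in C^\infty(\overline{\omega_i})$ with $0\le\xi\le1$, equal to $1$ near $\partial\omega_i$, and supported in $\{a<0\}$. If $u$ is a supersolution in $\omega_i$, testing with $(1-\xi^2)u$ gives
$$E_i(u)\ge\int_{\omega_i}\Big(\frac12-\frac1\theta\Big)|\nabla u|^2-\frac2\theta\,\xi u|\nabla\xi||\nabla u|+\mu\xi^2a^-G(u).$$
By Young's inequality and $\theta>2$,
$$E_i(u)\ge c\int_{\omega_i}\big(|\nabla u|^2+\xi^2u^2\big)-C\ge c'\|u\|_{H^1(\omega_i)}^2-C.$$
If instead $\nu_i(u)\le\delta_i$, then $E_i(u)\ge-\kappa_i$ and $P_i(u)\le\kappa_i$.

Consequently, if $u\in\mathcal M$ is a supersolution in every well with $\nu_i(u)>\delta_i$, then it is bounded in $H^1$ of those wells. Hence $P(u)\le C'$, where $C'$ depends on $k$ only through $J$. Take $\bar P>\max(C',\kappa)$.

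**Case (R).** Use the variable $t$ defined by $dt=r^{1-N}dr$, where $r=|x|$. The active component in $\omega_i$ becomes an interval $[t_-,t_+]$. On it, a supersolution satisfies
$$-u_{tt}\ge b(t)g(u),\qquad b=r^{2N-2}a\ge0,$$
in the sense of distributions. In particular it is concave.

Fix $[t_0-\varepsilon,t_0+\varepsilon]\subset(t_-,t_+)$ on which $b\ge b_0>0$, and let $\varrho_i$ be the radius corresponding to $t_0$. Choose $\Lambda$ with $\varepsilon\sqrt{2b_0\Lambda}>\pi/2$. Since $G(s)-\Lambda s^2\to\infty$, there is $M_i>r_i+1$ such that
$$G(M_i)-G(s)\ge\Lambda(M_i^2-s^2)\qquad\text{for }0\le s\le M_i.$$
This way of selecting levels is classical in time-map estimates; compare [7].

We claim that no supersolution takes the value $M_i$ at $t_0$. Suppose that $u$ does. By concavity, after a reflection in $t$ if necessary, $v=-u_t$ is nonnegative and nondecreasing on $(t_0,t_0+\varepsilon)$. On this interval $v'\ge b_0g(u)$ almost everywhere. Hence $u<M_i$ there, and
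$$\tfrac12v^2\ge b_0\big(G(M_i)-G(u)\big)\ge b_0\Lambda(M_i^2-u^2).$$
Thus $\frac{d}{dt}\arccos(u/M_i)\ge\sqrt{2b_0\Lambda}$ on $(t_0,t_0+\varepsilon)$. This contradicts $u\ge0$ and proves the claim.

A nonnegative concave function on $[t_-,t_+]$ with value at most $M_i$ at $t_0$ is bounded by $M_i(t_+-t_-)/\varepsilon$. So there is $\bar P_i>\kappa_i$ such that every supersolution with $u(\varrho_i)\le M_i$ has $P_i(u)<\bar P_i$. Put
$$Q(u)=\max_{i\in J}\max\Big\{\frac{u(\varrho_i)}{M_i},\frac{P_i(u)}{\bar P_i}\Big\},\qquad\bar P=\sum_{i\in J}\bar P_i.$$
Property 1 is clear. If $\nu_i(u)\le\delta_i$, both quotients with index $i$ are less than $1$, which gives property 2. If $Q(u)=1$, any index attaining the maximum satisfies property 3. ∎

## 5. Every pattern occurs in the approximating problem

**Proposition 9.** *For every $S\subset J$, the map $T$ has a fixed point $u\in\mathcal M$ with $Q(u)\le1$ and*
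$$\nu_i(u)\ge\delta_i\ \text{ for }i\in S,\qquad\nu_i(u)=0\ \text{ for }i\in J\setminus S.$$

*Proof.* **Step 1: a descent direction.** The set $\mathcal M_1=\{u\in\mathcal M:Q(u)\le1\}$ is bounded, since $\frac12\|u\|^2\le E_*+L+\bar P$ on it. It is also weakly sequentially closed. Hence it is compact and metrizable in the weak topology.

By Lemma 8(3) and compactness, there are finitely many indices $i_j\in J$ and functions $0\le\psi_j\in H_0^1(\omega_{i_j})$ with the following property. At each point of $\mathcal M\cap\{Q=1\}$, at least one of the weakly continuous functions
$$c_j(u)=\big(\nu_{i_j}(u)-\delta_{i_j}\big)^+\big(E'(u)\psi_j\big)^-$$
is positive. For $u\in\mathcal K$, define
$$\begin{aligned}d(u)&=(1-Q(u))^+(Tu-u)+\sum_jc_j(u)\psi_j,\\ \Theta(u)&=(1-Q(u))^+\|Tu-u\|^2+\sum_jc_j(u)\big(E'(u)\psi_j\big)^-.\end{aligned}$$
Both are continuous, $d$ is bounded on $\mathcal M_1$, and $\Theta\ge0$ is weakly lower semicontinuous. By (8), $E'(u)d(u)\le-\Theta(u)$. By the choice of the $\psi_j$,
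$$u\in\mathcal M_1,\ \ \Theta(u)=0\quad\Longrightarrow\quad Q(u)<1\ \text{ and }\ Tu=u.\tag{11}$$
Moreover $u+td(u)\in\mathcal K$ for $0\le t\le1$, because $\mathcal K$ is convex and $W=\infty$ on $\omega$.

**Step 2: a descent map.** Consider the closed set
$$X=\big\{(u,t)\in\mathcal K\times[0,1]:E'(u+td(u))d(u)\ge-\tfrac12\Theta(u)\big\}.$$
Define
$$\tau(u)=\min\{1,\operatorname{dist}((u,0),X)\},\qquad\Phi(u)=u+\tau(u)d(u).$$
The function $\tau$ is continuous, and it is positive wherever $\Theta>0$. Since $(u,t)\notin X$ for $t<\tau(u)$,
$$E(\Phi(u))\le E(u)-\tfrac12\tau(u)\Theta(u).\tag{12}$$
Thus $\Phi$ maps $\mathcal M$ continuously into itself.

It also preserves the relatively open subsets
$$A_0=\{Q>1\},\qquad A_i=\{\nu_i<\delta_i\}\quad(i\in J).$$
Indeed, on $A_0$ we have $d(u)\ge0$, and $Q$ preserves order. If $u\in A_i$, then in $\omega_i$ the function $\Phi(u)$ is a convex combination of $u$ and $Tu$. Lemma 6 and convexity give $\nu_i(\Phi(u))\le\nu_i(u)$.

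**Step 3: a trapped orbit.** Let $S_0=S\cup\{0\}$ and
$$\Sigma=\Big\{t\in[0,1]^{S_0}:\sum_{i\in S_0}t_i=1\Big\},\qquad\gamma(t)=u_*+R\sum_{i\in S}t_i\varphi_i.$$
By Lemma 7, $\gamma(\Sigma)\subset\mathcal M$, and $\gamma(\Sigma)\subset A_i$ for $i\in J\setminus S$. Choose $R$ so large that $P(\gamma(t))>\bar P$ whenever $t_0=0$. Then, for every $i\in S_0$,
$$t_i=0\quad\Longrightarrow\quad\gamma(t)\in A_i.\tag{13}$$

For $i\in S_0$, let $O_i$ be the open set of all $t\in\Sigma$ such that $\Phi^l(\gamma(t))\in A_i$ for some $l\ge0$. By invariance and Lemma 8(2), $\bigcap_{i\in S_0}O_i=\emptyset$.

Suppose that the $O_i$ cover $\Sigma$. A subordinate partition of unity defines a continuous map $\Sigma\to\Sigma$. By Brouwer's theorem it has a fixed point $t$. If $t_i>0$, then $t\in O_i$ by subordination. If $t_i=0$, then $t\in O_i$ by (13). Thus $t$ lies in every $O_i$, a contradiction.

Hence there is an orbit $v_l=\Phi^l(\gamma(t))$ that stays in $\mathcal M_1$ and satisfies, for all $l$,
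$$\nu_i(v_l)\ge\delta_i\ \ (i\in S),\qquad\nu_i(v_l)<\delta_i\ \ (i\in J\setminus S).$$

**Step 4: convergence.** Since $E\ge-\bar P$ on $\mathcal M_1$, inequality (12) gives $\sum_l\tau(v_l)\Theta(v_l)<\infty$.

Suppose that $\liminf\Theta(v_l)>0$. Then $\sum_l\tau(v_l)<\infty$. Since $d(v_l)$ is bounded, $v_l$ converges strongly to a point where $\tau=0$ and $\Theta>0$. This is impossible.

So a subsequence converges weakly to some $u\in\mathcal M_1$ with $\Theta(u)=0$. By (11), $Tu=u$. Weak continuity gives $\nu_i(u)\ge\delta_i$ for $i\in S$, and $\nu_i(u)\le\delta_i$ otherwise. In the latter case Lemma 6 gives $\nu_i(u)\le\frac12\nu_i(u)$, so $\nu_i(u)=0$. ∎

## 6. Proof of Theorem 2

Fix $S\subset I$. Let $u_k$ be the solution in $\Omega_k$ given by Proposition 9 for the set $S\cap J$. By Lemma 5 and elliptic regularity, $u_k\in C^1(\Omega_k)$.

**Bounds in the wells.** We show that $\sup_{D_i}u_k$ is bounded in $k$, for each fixed $i$.

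In case (A), and in case (P) with $I$ finite, $L'$ and $\bar P$ are independent of $k$. Then (10) bounds $u_k$ in $H^1(\omega)$, and Lemma 5 applies.

In case (R), we have $u_k(\varrho_i)\le M_i$ with $M_i$ independent of $k$. Concavity bounds $u_k$ on the active component in $\omega_i$. Then (9) bounds it on $D_i$.

In case (P) with $I$ infinite we use the Gidas–Spruck rescaling method and two Liouville theorems. They are needed nowhere else. They state that the only bounded nonnegative solution in $\mathbb R^N$ of each of the following equations is zero:

- $-\Delta v=v^p$, for $1<p<p_S$ (Gidas and Spruck [9]; elementary for $N\le2$);
- $-\Delta v=(c_+y_1^+-c_-y_1^-)v^p$, for $p>1$ and $c_\pm>0$ (Du and Li [4]; see also [12, Corollary 2.6]).

Suppose that $B_k=\max_{\overline{D_i}}u_k\to\infty$ along a subsequence. The function $u_k$ is at most $s_i$ on $\partial D_i$ and is subharmonic outside $\overline{\{a>0\}}$. So for large $k$ the maximum is attained at a point $x_k$ of the compact set $\omega_i\cap\overline{\{a>0\}}$. We may assume $x_k\to x_0$.

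Define $\lambda_k>0$ by $\lambda_k^2B_k^{p-1}(a(x_k)+\lambda_k)=1$, so that $\lambda_k\to0$. The functions $v_k(y)=u_k(x_k+\lambda_ky)/B_k$ satisfy $0\le v_k\le1=v_k(0)$ on balls exhausting $\mathbb R^N$, and
$$-\Delta v_k=(b_k^+-\mu b_k^-)v_k^p,\qquad b_k(y)=\frac{a(x_k+\lambda_ky)}{a(x_k)+\lambda_k}.$$
Along a subsequence $b_k(0)\to c\in[0,1]$, and then $b_k\to c+(1-c)\nabla a(x_0)\cdot y$ locally uniformly. By elliptic estimates, a further subsequence of $v_k$ converges to a bounded nonzero solution of the limiting equation.

If $c=1$, this contradicts the first Liouville theorem. If $c<1$, then $a(x_0)=0$, so $\nabla a(x_0)\ne0$. After a rigid motion, this contradicts the second. The bound follows.

**Passage to the limit.** Let $\hat D_j\supset\Omega_j$ be the set where the potential of $\Omega_j'\setminus\overline{\Omega_j}$ is negative. For $k>j$ we have $u_k\le\hat s_j$ on $\partial\hat D_j$. Only finitely many $D_i$ meet $\hat D_j$, and $u_k$ is subharmonic outside their closures. By the maximum principle, $(u_k)$ is locally bounded in $\Omega$.

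A subsequence therefore converges in $C^1_{\rm loc}(\Omega)$ to a solution $u\ge0$ of the equation. We have $\nu_i(u)\ge\delta_i$ for $i\in S$ and $\nu_i(u)=0$ otherwise. So $u$ has pattern $S$.

**Positivity and blow-up.** Since $\Omega$ is regular, there is $\phi\in C^2(\Omega)\cap C(\overline\Omega)$ with $-\Delta\phi=1$ and $\phi=0$ on $\partial\Omega$. Given $M>0$, put
$$\Lambda=\mu\|a\|_\infty\sup_{0<s\le M}\frac{g(s)}s,\qquad z=Me^{-\Lambda\phi}.$$
Then $0<z\le M$ and $\Delta z\ge\Lambda z$.

For $k\ge M$ we have $(z-u_k)^+\in H_0^1(\Omega_k)$. On the set $\{u_k<z\}$ we have $\Delta u_k\le\Lambda u_k\le\Delta z$. Testing with $(z-u_k)^+$ gives $u_k\ge z$.

Thus $u\ge z>0$ and $\liminf_{x\to\partial\Omega}u(x)\ge M$. Since $M$ is arbitrary, $u$ solves (1). ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1(a).** Distinct components of a compact metric space can be separated by sets that are both open and closed. So $Z$ is a disjoint union of $m$ compact sets $Z_i$, each containing an active component.

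Choose smooth sets with $Z_i\subset\omega_i\Subset\omega_i'\Subset\Omega$ and with the $\overline{\omega_i'}$ pairwise disjoint. They form a system of wells. Fix $s_i,r_i$ satisfying the first inequality in (3). For all large $\mu$, Theorem 2(A) gives solutions with $2^m$ different patterns. ∎

**Proof of Theorem 1(b).** *1 ⇒ 3.* Each active component is a compact interval of radii in $(0,1)$. There are radii where $a<0$ arbitrarily close to it on both sides. We can therefore enclose the active components in annular wells as in case (R), and Theorem 2 applies for large $\mu$.

*3 ⇒ 2* is trivial.

*2 ⇒ 1.* This implication holds in any bounded domain. Suppose that $u$ solves (1) and (KO) fails. Fix $c>\mu\|a\|_\infty$. The solution of
$$w'=\sqrt{1+2cG(w^+)},\qquad w(0)=0,$$
is then an increasing bijection of $\mathbb R$, and $w''=cg(w^+)$.

Since $u$ blows up at $\partial\Omega$, the minimum of $u(x)-w(x_1+t)$ over $\Omega$ is attained. It depends continuously on $t$ and takes both signs. So for some $t$ it equals zero, and is attained at a point $x_0$. At $x_0$ we have $u=w>0$, so near $x_0$
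$$\Delta(u-w)\le\mu\|a\|_\infty\, g(u)-cg(w)<0.$$
This contradicts the strong maximum principle. ∎

**Proof of Corollary 3.** For $g(s)=s^p$ we have $\ell(s)^2=\ell(1)^2s^{1-p}$. Take $r_i=(p\alpha_i)^{-1/(p-1)}$. The first inequality in (3) becomes $s_i<(1-\frac1p)r_i$. Under (4), the second holds when $s_i$ is close enough to this bound. So Theorem 2 applies.

In the first example, put $y=1/(1-|x|)$ and, for $i\ge1$,
$$\omega_i=\{2i-\tfrac16<y<2i+\tfrac76\},\qquad\omega_i'=\{2i-\tfrac13<y<2i+\tfrac43\}.$$
These are wells as in case (R), with $Z\setminus\bigcup\omega_i=\{0\}$ and $a\le-\frac12$ on the collars. They lie in $\{|x|\ge\frac25\}$. The widths of $\omega_i'$ and of both parts of its collar are comparable to $i^{-2}$. Hence $\alpha_i\le Ci^{-4}$ and $\beta_i\le Ci^4$, and the supremum in (4) is finite.

In the second example, take $\omega_i=B(x_i,\rho_i)$ and $\omega_i'=B(x_i,2\rho_i)$. Case (P) applies, and $\alpha_i\beta_i$ is independent of $i$ by scaling. ∎
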